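\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\delb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mixed complex Hessian quotient equations]{Numerical criteria on the mixed complex Hessian quotient equations}
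\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every compact K\"ahler manifold, we prove the numerical criteria of Sz\'ekelyhidi and Murakami for complex Hessian quotient equations, with the powers of the K\"ahler form replaced by products of distinct forms. The factors only need to be sequentially positive. This proves a conjecture of E.~Li and extends results of Fu, Li, Zhang and Zhang.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the partial positivity of $(1,1)$-classes with respect to several background forms, and its description by intersection numbers. Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, and $\alpha,\theta_1,\dots,\theta_n$ are smooth closed real $(1,1)$-forms. We write $\alpha_\varphi=\alpha+\delb\varphi$ and $\Theta_j=\theta_1\wedge\dots\wedge\theta_j$, with $\Theta_0=1$. Fix $1\le k\le n$, and put $r=n-k$ and $\Theta=\Theta_r$. Given constants $c_{r+1},\dots,c_n\ge0$, define the $(p,p)$-forms
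\[
\Phi_p(\alpha)=\frac{\alpha^{p-r}\wedge\Theta}{(p-r)!}-\sum_{r<j\le p}c_j\frac{\alpha^{p-j}\wedge\Theta_j}{(p-j)!}\qquad(r\le p\le n).
\]
The \emph{mixed complex Hessian quotient equation} is
\begin{equation}\label{eq: mixed}
\Phi_n(\alpha_\varphi)=0.
\end{equation}
In the \emph{classical case}, all $\theta_j$ equal $\omega$ and the only nonzero constant is $c_{n-\ell}=c\,\ell!/k!$. The equation then reads $\alpha_\varphi^k\wedge\omega^{n-k}=c\,\alpha_\varphi^\ell\wedge\omega^{n-\ell}$. Hessian equations with several K\"ahler forms were suggested by Xiao \cite[Remark 2.12]{Xiao}. We work in the wider setting of Li \cite{Li}.

\begin{defn}\label{def: seq}
The forms $\theta_1,\dots,\theta_n$ are \emph{sequentially positive} if
\[
\theta_j^i\wedge\omega^{n-j+1-i}\wedge\Theta_{j-1}>0\qquad(1\le j\le n,\ 1\le i\le n-j+1).
\]
A smooth function $\varphi$ is \emph{strictly $\alpha$-$\Theta$-subharmonic} if $\alpha_\varphi^i\wedge\omega^{k-i}\wedge\Theta>0$ for $1\le i\le k$.
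\end{defn}

Any $n$ K\"ahler forms are sequentially positive, but only $\theta_1$ has to be K\"ahler. A shorter sequence can always be completed by copies of $\omega$. Subvarieties are understood to be irreducible.

\begin{defn}
Let $\cK_\Theta\subset H^{1,1}(X,\mathbb R)$ be the set of classes $[\alpha]$ that admit a strictly $\alpha$-$\Theta$-subharmonic function. Let $\cP_\Theta$ be the set of classes $[\alpha]$ with $\int_V\alpha^{p-r}\wedge\Theta>0$ for every subvariety $V\subset X$ of dimension $p>r$.
\end{defn}

Consider the classical case with $\int_X\Phi_n(\alpha)=0$. By \cite{DK,Sze}, equation \eqref{eq: mixed} has a strictly $\alpha$-$\Theta$-subharmonic solution exactly when some strictly $\alpha$-$\Theta$-subharmonic function satisfies $\Phi_{n-1}(\alpha_\varphi)>0$. Sz\'ekelyhidi \cite[Conjecture 23]{Sze} proposed a numerical criterion for this condition. Murakami \cite[Conjecture 1.5]{Mur} added a criterion for $\cK_{\omega^{n-k}}$, and verified both on projective bundles with Calabi symmetry. Fu, Zhang and Zhang \cite{FZZ} treated $(n,k)=(3,2)$, and Chen, Nie and Xu \cite{CNX} proved uniform versions on projective manifolds. Both conjectures were then proved by Fu, Li, Zhang and Zhang \cite{FLZZ}.

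Li \cite[Conjecture 8.1]{Li} conjectured that the description of $\cK_\Theta$ holds for every sequentially positive product. Our first result proves this.

\begin{thm}\label{thm: cone}
Let $\theta_1,\dots,\theta_n$ be sequentially positive. Then $\cK_\Theta$ is the connected component of $\cP_\Theta$ that contains the K\"ahler cone. If $X$ is projective, then $\cK_\Theta=\cP_\Theta$.
\end{thm}

Sz\'ekelyhidi's criterion holds in the same generality.

\begin{thm}\label{thm: quot}
Let $\theta_1,\dots,\theta_n$ be sequentially positive, let $[\alpha]\in\cK_\Theta$, and assume $\int_X\Phi_n(\alpha)\ge0$. The following are equivalent.
\begin{enumerate}[font=\normalfont]
\item\label{it: sub} Some strictly $\alpha$-$\Theta$-subharmonic function $\varphi$ satisfies $\Phi_{n-1}(\alpha_\varphi)>0$.
\item\label{it: num} $\int_V\Phi_p(\alpha)>0$ for every subvariety $V$ of dimension $p$ with $r<p<n$.
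\end{enumerate}
If they hold and $\int_X\Phi_n(\alpha)>0$, then $\varphi$ can be chosen with $\Phi_n(\alpha_\varphi)>0$ as well.
\end{thm}

\begin{rem}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item In the classical case, the two theorems are the two parts of \cite[Conjecture 1.5]{Mur}. For $k=n$, compare \cite{DP,Chen,DatP,Song,FM}.
\item The cone $\cK_\Theta$ depends only on the class $[\Theta]$. It contains $[\alpha]$ if and only if $[\alpha+t\omega]\in\cP_\Theta$ for all $t\ge0$.
\item We do not prove that \eqref{eq: mixed} has a smooth solution when the $\theta_j$ are distinct. For the mixed Hessian equation, this is a separate conjecture of Li and Xiao (see \cite{Li}), which we leave open. We do solve that equation up to an arbitrarily small loss of mass. This suffices for the sharp reverse Khovanskii--Teissier inequality, which \cite{Li} derived from the conjecture.
\end{enumerate}
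\end{rem}

The arguments of \cite{CNX,FLZZ} concern symmetric functions of the eigenvalues with respect to one K\"ahler form, including some that we do not treat. Equation \eqref{eq: mixed} has no such symmetry. Our substitute has two parts. Adding a flat factor to the tangent space approximates the operator by polynomials of full degree without zeros on the tube $\{\im A>0\}$. Since matrix inversion preserves this property, the approximations become convex in $(A+M\omega)^{-1}$ for large $M$ (Lemma \ref{lem: inv}). A second order estimate then follows by the method of Aubin and Yau \cite{Yau}.

The overall scheme is that of Demailly and P\u aun \cite{DP}. Raising the degree was introduced in \cite{CNX}, by a different construction, and \cite{FLZZ} showed that the positivity gained is independent of that approximation. The combination of duality with the Cauchy--Schwarz inequality goes back to Chiose \cite{Chi} and Popovici \cite{Pop}. The gluing follows \cite{BK,Chen}. M\"obius transformations are a standard tool for stable polynomials \cite{BB}.

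Section \ref{sec: pre} collects the linear algebra. Sections \ref{sec: cone} and \ref{sec: quot} prove Theorems \ref{thm: cone} and \ref{thm: quot}. Appendix \ref{sec: app} contains the applications to the mixed Hessian equation.

\section{Preliminaries}\label{sec: pre}
We write $\partial_b$ for the derivative in the direction $b$. A homogeneous real polynomial $P$ of degree $e\ge1$ is \emph{hyperbolic} with respect to $v$ if $P(v)>0$ and $t\mapsto P(x+tv)$ has only real roots for every real $x$. Its \emph{cone} is $\Gamma=\{x\mid P(x+tv)>0\text{ for all }t\ge0\}$.

\begin{prop}[\cite{Gar,BGLS}]\label{prop: gar}
Let $P$ be as above and let $b\in\Gamma$.
\begin{enumerate}[font=\normalfont]
\item $\Gamma$ is a convex component of $\{P\ne0\}$, the function $P^{1/e}$ is concave on $\Gamma$, and $P(x+\sqrt{-1}b)\ne0$ for every real $x$.
\item On $\Gamma$, we have $\partial_bP\ge eP(b)^{1/e}P^{1-1/e}$, and $P/\partial_bP$ is concave. If $e\ge2$, then $\partial_bP$ is hyperbolic and its cone contains $\Gamma$.
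\item If $e\ge3$ and $\overline\Gamma$ contains no line, then the closed cone of $\partial_bP$ contains no line.
\end{enumerate}
\end{prop}

We often use that a positive concave function on $[0,\infty)$ is nondecreasing. We also need an inhomogeneous version of (1).

\begin{lem}\label{lem: inhom}
Let $R$ be a real polynomial of degree $e\ge1$ whose top degree part satisfies $R_e(v)\ne0$. Suppose that $t\mapsto R(x+tv)$ has only real roots for every real $x$. Then
\[
\Omega(R,v):=\{x\mid R(x+tv)\neq0\text{ for all }t\ge0\}
\]
is a convex component of $\{R\ne0\}$, on which $|R|^{1/e}$ is concave. It is stable under adding any vector in the closure of the component of $\{R_e\ne0\}$ that contains $v$.
\end{lem}
\begin{proof}
Up to sign, $x_0^eR(x/x_0)$ is hyperbolic with respect to $(v,0)$; at $x_0=0$ this follows from the continuity of roots. The set $\Omega(R,v)$ is the slice $x_0=1$ of its cone. Apply Proposition \ref{prop: gar}.
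\end{proof}

Let $E$ be a complex vector space of any dimension $d$, with real $(1,1)$-forms $\theta_1,\dots,\theta_n$. Dividing by a fixed volume form, we define polynomials in a real $(1,1)$-form $A$ by
\[
P_j(A)=\frac{A^{d-j}\wedge\Theta_j}{(d-j)!}\quad(j\le d),\qquad P_j=0\quad(j>d).
\]
Then $P_j=\partial_{\theta_j}P_{j-1}$, and the cone $\Gamma^0$ of $P_0$ consists of the positive forms. If $j<d$ and $\theta_i\in\Gamma^{i-1}$ for all $i\le j$, then $P_j$ is hyperbolic, with a cone $\Gamma^j\supset\Gamma^{j-1}$. For $j\ge d$, let $\Gamma^j$ be the whole space.

We assume from now on that $\theta_j\in\Gamma^{j-1}$ for all $j$, and call this sequential positivity. It implies $P_j>0$ on $\Gamma^j$ for $j\le d$. A monic polynomial with real roots has only negative roots exactly when its coefficients are positive. So for $E=T_xX$ we recover Definition \ref{def: seq}, and $\varphi$ is strictly $\alpha$-$\Theta$-subharmonic exactly when $\alpha_\varphi\in\Gamma^r$ everywhere. Put
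\[
P=P_r,\qquad Q=\sum_{j>r}c_jP_j,\qquad \cC(E)=\{A\in\Gamma^r\mid Q(A)<P(A)\}\quad\text{if }d\ge r.
\]
If $d=r$, then $\cC(E)$ is the whole space. We give it the same meaning if $d<r$.

\begin{lem}\label{lem: res}
Let $E'\subset E$ be a complex subspace.
\begin{enumerate}[font=\normalfont]
\item If $d\ge r$, then $Q/P$ is convex on $\Gamma^r$ and nonincreasing in the directions of $\overline{\Gamma^r}$. In particular, $\cC(E)$ is convex and stable under adding semipositive forms.
\item The forms $\theta_j|_{E'}$ are sequentially positive. Restriction maps $\Gamma^j(E)$ into $\Gamma^j(E')$ and $\cC(E)$ into $\cC(E')$. If $\dim E'\ge r$, it does not increase $Q/P$ on $\Gamma^r$.
\item If $A|_{E'}\in\cC(E')$ and $B\ge0$ has kernel $E'$, then $A+tB\in\cC(E)$ for large $t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $r<j\le d$ we have $P_j/P=\prod_{i=r+1}^jP_i/P_{i-1}$. Each factor is the reciprocal of a positive concave function on $\Gamma^r$, so it is log-convex and nonincreasing.

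(2) It suffices to treat a hyperplane $H=\ker\xi$. Put $B_\xi=\sqrt{-1}\xi\wedge\bar\xi$. For a suitable volume form on $H$,
\begin{equation}\label{eq: affine}
P_j(A+tB_\xi)=P_j(A)+tP_j^H(A|_H).
\end{equation}
Let $j<d$, and suppose inductively that $\theta_1|_H,\dots,\theta_j|_H$ are sequentially positive. Then $P_j^H\not\equiv0$. The slope in \eqref{eq: affine} is nonnegative on $\Gamma^j$. If it vanished somewhere, the open convex set $\Gamma^j$ would contain a line in the direction $B_\xi$. It would then contain the parallel line through each of its points, forcing $P_j^H\equiv0$. So the slope is positive, and connectedness gives $\Gamma^j(E)|_H\subset\Gamma^j(H)$. This continues the induction. The remaining assertions follow from (1) by letting $t\to\infty$ in $(Q/P)(A+tB_\xi)$.

(3) Using a chain of hyperplanes, we may assume $E'=H$, $B=B_\xi$ and $d>r$. Fix a positive form $\kappa$. Then $P^H((A+s\kappa)|_H)>0$ for $s\ge0$, and $P(A+s\kappa)>0$ for large $s$. By \eqref{eq: affine}, for large $t$ we have $P(A+tB_\xi+s\kappa)>0$ for all $s\ge0$, that is, $A+tB_\xi\in\Gamma^r$. Finally, $(P-Q)(A+tB_\xi)$ has positive slope in $t$.
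\end{proof}

On $X$, the sets $\Gamma^j(T_xX)$ and $\cC(T_xX)$ form open subsets $\Gamma^j$ and $\cC$ of the bundle of real $(1,1)$-forms. Let $\cK_\cC$ be the open set of classes that have a smooth representative with values in $\cC$.

\section{Proof of Theorem \ref{thm: cone}}\label{sec: cone}
Both theorems rest on the following statement.

\begin{prop}\label{prop: local}
Let $[\alpha]\in\overline{\cK_\cC}$, and let $Z\subset X$ be an analytic subset, possibly $X$ itself. Suppose that $\int_V\Phi_p(\alpha)>0$ for every subvariety $V\subset Z$ of dimension $p>r$. Then there is $\varphi\in C^\infty(X)$ with $\alpha_\varphi\in\cC$ on a neighborhood of $Z$.
\end{prop}

\subsection{Set-up}
\begin{setup}\label{setup}
Let $(Y,\kappa)$ be a connected compact K\"ahler manifold of dimension $p>r$. Let $\pi:Y\to X$ be a holomorphic map that is an immersion on a dense open set $Y^\circ$. We identify top degree forms with functions by means of $d\mu=\kappa^p/p!$. For $0<\varepsilon\le1$, put $\varepsilon_j=\varepsilon^{n+1-j}$. For a $(1,1)$-form $A$ on $Y$, define
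\begin{equation}\label{eq: hat}
\hat P_j(A)=\sum_{J\subset\{1,\dots,j\}}\frac{n!}{(n-|J|)!}\Bigl(\prod_{i\in J}\varepsilon_i\Bigr)\frac{A^{p-j+|J|}}{(p-j+|J|)!}\wedge\bigwedge_{i\le j,\ i\notin J}\pi^*\theta_i,
\end{equation}
omitting terms with a negative exponent. Put $\hat P=\hat P_r$ and $\hat Q=\sum_{j>r}c_j\hat P_j$.
\end{setup}

If $\tau$ is the standard positive form on $\mathbb C^n$, then $\hat P_j(A)=P_j(A\oplus\tau)$, computed on $T_yY\oplus\mathbb C^n$ with the forms $\pi^*\theta_i\oplus\varepsilon_i\tau$. Each $\hat P_j$ has degree $p$, and its top degree part is a positive constant times $\det A$. Moreover, $\hat P_j\to P_j$ as $\varepsilon\to0$. For closed $A$, the integrals of $\hat P_j(A)$ and $\partial_\kappa\hat P_j(A)$ depend only on $[A]$.

\begin{lem}\label{lem: hat}
Let $\alpha'$ be a form on $X$ with values in $\cC$. For all small $\varepsilon$, the following hold.
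\begin{enumerate}[font=\normalfont]
\item If $A$ is a complex $(1,1)$-form with $\im A>0$, then $\hat P_j(A)\ne0$ for all $j$, and $\im(\hat P_{j-1}/\hat P_j)(A)\ge0$ for $j\ge1$.
\item The sets $\hat\Gamma^j=\Omega(\hat P_j,\kappa)$ are open in the bundle of real $(1,1)$-forms on $Y$ and increase with $j$. The forms in $\hat\Gamma^r$ are uniformly bounded below.
\item Over $Y^\circ$, every $A\in\hat\Gamma^r$ lies in $\Gamma^r(T_yY)$ and satisfies $(Q/P)(A)\le(\hat Q/\hat P)(A)$.
\item Put $\hat\cC=\{A\in\hat\Gamma^r\mid\hat Q(A)<\hat P(A)\}$. Then $\pi^*\alpha'\in\hat\cC$ over $Y^\circ$, and $\pi^*\alpha'+t\kappa\in\hat\cC$ over $Y$ for every $t>0$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show by induction on $j$ that $\theta_{j+1}\oplus\varepsilon_{j+1}\tau\in\Gamma^j(T_xX\oplus\mathbb C^n)$. Let $B$ range over the segment from $\theta_{j+1}$ to $\omega$. Since $\varepsilon_i/\varepsilon_{j+1}\le\varepsilon$ for $i\le j$, we have
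\[
\varepsilon_{j+1}^{-n}P_j(B\oplus\varepsilon_{j+1}\tau)=P_j(B)+O(\varepsilon)>0
\]
uniformly in $x$ and $B$. The segment ends at a positive form, so the claim follows. The same argument gives $\alpha'\oplus\tau\in\Gamma^r$, and then $\alpha'\oplus\tau\in\cC(T_xX\oplus\mathbb C^n)$ for small $\varepsilon$. By Lemma \ref{lem: res}, these properties pass to $T_yY\oplus\mathbb C^n$ for $y\in Y^\circ$.

(1) Let $y\in Y^\circ$, and let $B$ be a form on $T_yY\oplus\mathbb C^n$ with $\im B>0$. Then $P_j(B)\neq0$. The roots $t_i$ of $t\mapsto P_{j-1}(B+t(\pi^*\theta_j\oplus\varepsilon_j\tau))$ lie in the lower half-plane, and hence so does $(P_j/P_{j-1})(B)=-\sum1/t_i$. Let $B$ tend to $A\oplus\tau$, and then let $y$ tend to any point of $Y$. Since $\hat P_j$ is never the zero polynomial, Hurwitz's theorem gives (1).

(2) and (3). By (1), the roots of $t\mapsto\hat P_j(A+t\kappa)$ are real. They depend continuously on $(y,A)$, which gives openness. Over $Y^\circ$ we have $\hat\Gamma^j=\{A\mid A\oplus\tau\in\Gamma^j\}$. So the largest root is nonincreasing in $j$ over $Y^\circ$, and by continuity over $Y$. Restricting $A\oplus\tau$ to $T_yY$ gives (3). Restricting it to $\mathbb Cv\oplus\mathbb C^n$ and using \eqref{eq: hat} with $p=1$ gives
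\[
A>-\frac1{n-r+1}\sum_{i\le r}\frac{\pi^*\theta_i}{\varepsilon_i}\qquad(A\in\hat\Gamma^r)
\]
over $Y^\circ$. The weak inequality extends to $Y$ by openness and density.

(4) Over $Y^\circ$ and for $t\ge0$, Lemma \ref{lem: res} gives $\pi^*\alpha'+t\kappa\in\hat\Gamma^r$ and
\[
(\hat Q/\hat P)(\pi^*\alpha'+t\kappa)\le\max_X\,(Q/P)(\alpha'\oplus\tau)<1.
\]
For $t>0$, both statements extend to $Y$ by the continuity of roots.
\end{proof}

Fix such an $\varepsilon$. Choose $M$ so large that $A+M\kappa\ge\kappa$ on $\hat\Gamma^r$, and that $\hat P_j(-t\kappa)\ne0$ on $Y$ for all $j$ and all $t\ge M$. In a $\kappa$-unitary frame, put
\[
g=A+M\kappa,\qquad W=g^{-1},\qquad \tilde P_j(W)=\frac{\hat P_j(A)}{\det g},
\]
and define $\tilde P$ and $\tilde Q$ likewise. The polynomial $\hat P_j(A)$ is a linear combination of minors of $g$. By Jacobi's formula for the minors of an inverse, $\tilde P_j$ is a polynomial in $W$. It satisfies $\tilde P_j(0)>0$, and its top degree part is $\hat P_j(-M\kappa)\det W$.

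\begin{lem}\label{lem: inv}
There is an open set $\Omega$ of pairs $(y,W)$, with $W$ Hermitian and with convex fibers, that has the following properties.
\begin{enumerate}[font=\normalfont]
\item The map $A\mapsto W$ is a bijection from $\hat\Gamma^r$ onto $\{W\in\Omega\mid W>0\}$.
\item On $\Omega$ we have $\tilde P>0$, and the functions $-\log\tilde P$ and $\tilde Q/\tilde P$ are convex and nondecreasing in $W$.
\item For $\sigma>0$, the set $\{W\in\Omega\mid W\ge0,\ \tilde P(W)\ge\sigma\}$ is compact.
\end{enumerate}
\end{lem}
\begin{proof}
If $\im W<0$, then $\im W^{-1}>0$, so $\tilde P_j(W)\ne0$. Hence Lemma \ref{lem: inhom} applies to $\Omega_j:=\Omega(\tilde P_j,-I)$. This set is open, has convex fibers, and is stable under subtracting semipositive matrices. It contains $0$ by the choice of $M$, so $\tilde P_j>0$ on it. Put $\Omega=\bigcap_{j\ge r}\Omega_j$.

(1) A matrix $W>0$ lies in $\Omega_j$ if and only if $\tilde P_j>0$ on the segment $[0,W]$. This means that $\hat P_j(A+tg)>0$ for all $t\ge0$, that is, $A\in\hat\Gamma^j$. Now use $\hat\Gamma^r\subset\hat\Gamma^j$.

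(2) The assertion on $-\log\tilde P$ follows from Lemma \ref{lem: inhom}. For $j>r$, consider
\[
R(W,z)=\tilde P_{j-1}(W)-z\tilde P_j(W).
\]
By Lemma \ref{lem: hat} (1), it has no zero with $\im W<0$ and $\im z<0$. Its top degree part does not vanish at $v=(-I,-1)$. The set $\{W\in\Omega_y,\ z<(\tilde P_{j-1}/\tilde P_j)(W)\}$ is connected, avoids the zeros of $R$, and contains $tv$ for all $t>0$. So it lies in the convex set $\Omega(R,v)$. Since $R$ vanishes on the graph of the ratio, this set equals $\Omega(R,v)\cap(\Omega_y\times\mathbb R)$. Thus $\tilde P_{j-1}/\tilde P_j$ is concave. Being positive, it is also nonincreasing in $W$. Its reciprocal is log-convex and nondecreasing, and so are products of such reciprocals. This proves the assertion on $\tilde Q/\tilde P$.

(3) If $0\le W\in\Omega_r$, then $W+tI\in\Omega_r$ for small $t>0$. The proof of (1) gives $W+tI\in\Omega$ and $W+tI\le I$. Hence $W\in\Omega$ and $W\le I$. By the continuity of roots, a limit of points of $\Omega_r$ with $\tilde P\ge\sigma$ lies in $\Omega_r$.
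\end{proof}

Matrix inversion is convex and order reversing. So a convex nondecreasing function of $W$ is a convex nonincreasing function of $A$. In particular, $\hat\cC$ has convex fibers.

\subsection{The solution of an auxiliary equation}
Let $A_0$ be a closed form on $Y$ with values in $\hat\cC$. For $\zeta\in[1/2,1]$ and $\sigma>0$, put
\[
h=\zeta\frac{\tilde Q}{\tilde P}+\frac{\sigma}{\tilde P}+\sigma\tr W,\qquad G=\hat P\cdot(1-h).
\]
We take $\sigma$ so small that $h(A_0)\le1-\delta_0$ for some $\delta_0>0$ and all $\zeta$. The function $h$ is convex in $W$, and its gradient satisfies $h_W\ge\sigma I$. By Lemma \ref{lem: inv} (3), the set
\begin{equation}\label{eq: compact}
\{(\zeta,W)\in[1/2,1]\times\Omega\mid W\ge0,\ h\le1\}
\end{equation}
is compact. On $\{A\in\hat\Gamma^r\mid h<1\}$, the function $\log G$ is concave and increasing in $A$.

\begin{lem}\label{lem: pde}
Let $\zeta:Y\to[1/2,1]$ and $s:Y\to(0,\infty)$ be smooth, and let $b>0$. There is $u\in C^\infty(Y)$ such that $A=A_0+\delb u$ has values in $\hat\Gamma^r$ and
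\begin{equation}\label{eq: aux}
G(A)=e^{bu}s.
\end{equation}
\end{lem}
\begin{proof}
Equation \eqref{eq: aux} is equivalent to
\[
h+\cE=1,\qquad \cE:=e^{bu}s\,\frac{\det W}{\tilde P(W)}.
\]
For a solution, $(\zeta,W)$ lies in \eqref{eq: compact}. So the derivatives of $h$ and $\log\tilde P$ in $(y,W)$ are bounded, and $0<\cE<1$. Put
\[
T=h_W-\cE(\log\tilde P)_W,\qquad F=WTW+\cE W,\qquad Lv=\tr\bigl(F\,(v_{i\bar j})\bigr).
\]
Then $\sigma I\le T\le CI$ and $0<F\le CI$. The linearization of $h+\cE$ is $-L+b\cE$, which is invertible. We use the continuity method along $s^tG(A_0)^{1-t}$, starting from $u=0$. Only a priori estimates remain to be proved.

At a maximum of $u$ we have $G(A)\le G(A_0)$, and at a minimum $G(A)\ge G(A_0)$. Hence $|u|\le C$.

For the second order estimate, take $\kappa$-normal coordinates at a point, in which $g$ is diagonal with entries $\lambda_q\ge1$. Write $\Delta=\sum_q\partial_q\partial_{\bar q}$ and $B_q=\partial_qg$. Then $\partial_qW=-WB_qW$, and
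\begin{align*}
\Delta W&=-W(\Delta g)W+\sum_q\bigl(WB_qWB_q^*W+WB_q^*WB_qW\bigr),\\
\Delta\log\det W&=-\tr(W\Delta g)+\sum_q\tr(WB_qWB_q^*).
\end{align*}
We apply $\Delta$ to the equation. Using $\Delta\cE\ge\cE\Delta\log\cE$, the bound $\Delta u\ge-C$, and the convexity of $h$ and $-\log\tilde P$ in $W$, we obtain
\begin{align*}
0&\ge\tr(T\Delta W)+\cE\Delta\log\det W-C\sum_q|WB_qW|-C\\
&=-\tr(F\Delta g)+\sum_q\tr(FB_qWB_q^*)\\
&\qquad+\sum_q\Bigl(\tr(TWB_q^*WB_qW)-C|WB_qW|\Bigr)-C.
\end{align*}
Since $W^2\le W$, we have $\tr(TWB_q^*WB_qW)\ge\sigma|WB_qW|^2$. So the last sum is bounded below.

As $g$ is closed, the $q$-th column of $B_q$ is $b_q=(\partial_ig_{q\bar q})_i$, and $\sum_qb_q=\partial\tr g$. The Cauchy--Schwarz inequality gives
\[
\tr(F\Delta g)+C\ge\sum_q\frac{b_q^*Fb_q}{\lambda_q}\ge\frac{(\partial\tr g)^*F(\partial\tr g)}{\tr g}.
\]
Closedness also gives $L\tr_\kappa g\ge\tr(F\Delta g)-C\tr g$. Therefore $L\log\tr_\kappa g\ge-C_1$.

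On the other hand, $F$ is the sum of $Wh_WW$ and the positive matrix $\cE(W-W(\log\tilde P)_WW)$. The convexity of $h$ in $A$ gives
\[
\tr\bigl(Wh_WW(A_0-A)\bigr)\ge h(A)-h(A_0)\ge\delta_0-\cE.
\]
Since $A_0-A\ge-g$, the second matrix contributes at least $-C\cE$ to $\tr(F(A_0-A))$. Thus $-Lu\ge\delta_0-C\cE$. At a maximum of $\log\tr_\kappa g-2C_1\delta_0^{-1}u$, we conclude that $\cE\ge1/C$. But $\cE\le C\det W\le C/\max_q\lambda_q$. Hence $\tr_\kappa g\le C$ on $Y$.

The forms $A$ now stay in a compact subset of $\{A\in\hat\Gamma^r\mid h<1\}$, where $\log G$ is smooth, concave and uniformly elliptic. The right-hand side of $\log G(A)=bu+\log s$ is bounded in $C^1$, because $u$ and $\Delta u$ are bounded. The Evans--Krylov estimate, in the form of \cite[Theorem 1.2]{TWWY}, and the Schauder estimates complete the proof.
\end{proof}

By a \emph{density} we mean a smooth function $s>0$ with $\int_Ys\,d\mu=1$.

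\begin{prop}\label{prop: mass}
Let $A_0$ be as above and let $\sigma'>0$. There is a compact set
\[
\cS_0\subset\{(\zeta,A')\in[1/2,1]\times\hat\Gamma^r\mid\zeta\hat Q(A')<\hat P(A')\}
\]
with the following property. For every smooth $\zeta:Y\to[1/2,1]$ and every density $s$, there are a smooth form $A\in[A_0]$ and a smooth function $m:Y\to(0,1)$ such that:
\begin{enumerate}[font=\normalfont]
\item $A\in\hat\Gamma^r$ and $\zeta\hat Q(A)<\hat P(A)$ on $Y$;
\item at each $y$ we have $A-m\kappa\ge A'$ for some $A'$ with $(\zeta(y),A')\in\cS_0$;
\item $\displaystyle\int_Yms\,d\mu\ge\frac{\int_Y(\hat P-\zeta\hat Q)(A)\,d\mu-\sigma'}{2\int_Y(\hat P+\partial_\kappa\hat P)(A_0)\,d\mu}$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $G=\hat P-N$, where
\[
N=\zeta\hat Q+\sigma\det g+\sigma\hat P\tr W.
\]
The function $N$ is nondecreasing in $A$ on $\hat\Gamma^r$, because $\hat P\tr W$ is the product of $\tilde P$ and $\det g\cdot\tr g^{-1}$. Since $\tr W\le p$, the integral of $\det g+\hat P\tr W$ is bounded by a cohomological constant. Fix $\sigma$, independently of $\zeta$ and $s$, such that $\sigma$ times this constant is at most $\sigma'$.

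On the compact set \eqref{eq: compact} we have $\zeta\tilde Q<\tilde P$. For some $t_0>0$, this inequality and the condition $W\in\Omega$ persist when $W$ is replaced by $W+t_0I$. Let $\cS_0$ be the image of \eqref{eq: compact} under $(\zeta,W)\mapsto(\zeta,(W+t_0I)^{-1}-M\kappa)$.

Solve \eqref{eq: aux}, so that (1) holds, and put $m=G/(G+\partial_\kappa\hat P)$, evaluated at $A$. At a point, write $\hat P(A-t\kappa)=\hat P(A)\prod_i(1-t/t_i)$ with $t_i>0$. Then $m\sum1/t_i=m\,\partial_\kappa\hat P/\hat P\le G/\hat P<1$. Hence $A-m\kappa\in\hat\Gamma^r$, and
\[
\hat P(A-m\kappa)\ge\hat P(A)-G(A)=N(A)\ge N(A-m\kappa).
\]
So $h(A-m\kappa)\le1$, which gives (2).

The function $v=u-\sup u$ is $(A_0+M\kappa)$-plurisubharmonic. Thus $\int|v|s\,d\mu$ is bounded independently of $b$. For small $b$, Jensen's inequality gives
\[
\Bigl(\int e^{bv/2}s\,d\mu\Bigr)^2\ge\frac12\ge\frac12\int e^{bv}s\,d\mu.
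\]
By \eqref{eq: aux} and the Cauchy--Schwarz inequality,
\[
\frac12\int G\,d\mu\le\Bigl(\int\sqrt{Gs}\,d\mu\Bigr)^2\le\int ms\,d\mu\int(G+\partial_\kappa\hat P)\,d\mu.
\]
Now (3) follows from $G\le\hat P$ and the choice of $\sigma$.
\end{proof}

\subsection{Duality and gluing}
Let $\cO$ be an open subset of the bundle of real $(1,1)$-forms on $Y$, with convex fibers. For a subset $\cS$ of that bundle, we write $A\succeq\cS$ if at each point $A$ dominates an element of $\cS$.

\begin{defn}
A class $[\beta]$ is \emph{$\cO$-big} if there are a compact set $\cS\subset\cO$ and constants $\delta,C>0$ with the following property. For every density $s$, there are a smooth form $A\in[\beta]$ and a measurable function $m$ with
\[
|m|\le C,\qquad A-m\kappa\succeq\cS,\qquad\int_Yms\,d\mu\ge\delta.
\]
\end{defn}

\begin{prop}\label{prop: glue}
Let $[\beta]$ be $\cO$-big and let $D_0\subsetneq Y$ be an analytic subset. There is an analytic subset $D$ with $D_0\subset D\subsetneq Y$ that has the following property. For every $\varphi\in C^\infty(Y)$ and every open set $U\supset D$, there is $\psi\in C^\infty(Y)$ such that:
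\begin{enumerate}[font=\normalfont]
\item $\psi=\varphi$ near $D_0$;
\item $\beta_\psi\succeq\cO$ on $Y\setminus U$;
\item at each point of $U$, the form $\beta_\psi$ dominates a convex combination of $\beta_\varphi$ and an element of $\cO$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a singular potential.}
Replace $\cS$ by its fiberwise convex hull, which is again a compact subset of $\cO$. Let $\mathcal M\subset L^2(Y)$ consist of the functions bounded above by some $m$ with $|m|\le C$ and $A-m\kappa\succeq\cS$ for a smooth $A\in[\beta]$. This set is convex.

We claim that its closure contains the constant $\delta$. Otherwise the Hahn--Banach theorem gives $s\in L^2$ with $\sup_{m\in\mathcal M}\int ms\,d\mu<\delta\int s\,d\mu$. Elements of $\mathcal M$ can be decreased freely, so $s\ge0$, and we may assume $\int s\,d\mu=1$. Approximating $s$ in $L^1$ by densities contradicts $\cO$-bigness.

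So there are $m_i\to\delta$ in $L^2$ and smooth functions $v_i$ with $\sup v_i=0$ and $\beta_{v_i}-m_i\kappa\succeq\cS$, such that the forms $\beta_{v_i}$ are uniformly bounded below. A subsequence of $v_i$ converges in $L^1$ to a quasi-plurisubharmonic function $v$.

Choose finitely many coordinate balls $U_i''\Subset U_i'\Subset U_i$ such that the $U_i''$ cover $Y$. On $\overline{U_i'}$, let $v_{i,\rho}$ be the convolution of $v$ with a smooth radial probability kernel supported in $\rho/2\le|z|\le\rho$. For small $\rho$, uniformly in $y\in\overline{U_i'}$, the fibers of $\cS$ over the ball $\overline{B_i(y,\rho)}$ lie in $\cO_y$ in these coordinates. So does their convex hull, which is compact. Passing to the limit in the sequence above, the convolution of $\beta_v-\delta\kappa$ at $y$ dominates an element of this hull.

Now add to $v$ a small multiple of a quasi-plurisubharmonic function with logarithmic poles along $D_0$ \cite[Lemma 2.1]{DP}. The Lelong numbers $\nu(y)$ of the new $v$ have a positive lower bound on $D_0$, and for small $\rho$,
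\begin{equation}\label{eq: conv}
\beta+\delb v_{i,\rho}-\tfrac\delta2\kappa\succeq\cO\quad\text{on }\overline{U_i'}.
\end{equation}

\emph{Step 2: comparison of charts.}
We claim that there is a constant $C_2$ with the following property. For any $\gamma>0$ and $C'$, all small $\rho$, and all $y\in\overline{U_i'}\cap\overline{U_j'}$,
\begin{equation}\label{eq: charts}
v_{i,\rho}(y)\ge2\gamma\log\rho-C'\quad\Longrightarrow\quad v_{j,\rho}(y)\ge v_{i,\rho}(y)-C_2\gamma.
\end{equation}
Choose a smooth $w$ such that $v+w$ is plurisubharmonic on $U_j$, and put
\[
S_y(t)=\sup_{B_j(y,t)}(v+w)-w(y)\qquad(0<t\le\rho_0),
\]
where $\rho_0$ is small and fixed. This function is continuous in $y$, and it is convex and nondecreasing in $\log t$. Its slope tends to $\nu(y)$ as $t\to0$. Apply the Poisson formula on $B_j(y,\rho/2)$ to $v+w$ minus its supremum. Since spherical means increase with the radius, we get
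\begin{equation}\label{eq: harnack}
v_{j,\rho}(y)\ge S_y(\rho/2)-C\bigl(S_y(\rho/2)-S_y(\rho/4)\bigr)-o(1).
\end{equation}
Fix $\Lambda\ge1$ with $B_i(y,\rho)\subset B_j(y,\Lambda\rho)$. Then $S_y(\Lambda\rho)\ge v_{i,\rho}(y)-o(1)$. Under the hypothesis of \eqref{eq: charts}, the chord of $S_y$ between $\Lambda\rho$ and $\rho_0$ has slope at most $3\gamma$ for small $\rho$. By convexity, the same bound holds for all slopes on $(0,\Lambda\rho]$. So \eqref{eq: harnack} gives \eqref{eq: charts}.

\emph{Step 3: gluing.}
Choose smooth functions $\chi_i:U_i\to[-1,0]$, equal to $0$ on $U_i''$ and to $-1$ near $\partial U_i'$. Choose $a>0$ with $a\delb\chi_i\ge-\frac\delta2\kappa$ on $\overline{U_i'}$. Then choose $\gamma>0$ with $C_2\gamma\le a/2$ and $\nu\ge3\gamma$ on $D_0$. By Siu's theorem \cite{Siu}, $D=\{\nu\ge\gamma\}$ is a proper analytic subset.

Given $\varphi$ and $U$, put
\[
f_0=\varphi+2\gamma\log\rho\ \text{ on }Y,\qquad f_i=v_{i,\rho}+a\chi_i\ \text{ on }\overline{U_i'}.
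\]
For small $\rho$, three statements hold.
\begin{itemize}
\item On $D_0\cap\overline{U_i'}$ we have $v_{i,\rho}\le3\gamma\log\rho+C$, so $f_i\le f_0-1$.
\item On $\overline{U_i'}\setminus U$, the slopes of the chords of $S_y$ between $\rho$ and $\rho_0$ decrease to $\nu(y)<\gamma$. By compactness they are eventually all less than $\gamma$. Then \eqref{eq: harnack} gives $v_{i,\rho}\ge\gamma\log\rho-C$, so $f_i\ge f_0+1$.
\item At $y\in\partial U_i'$, choose $j$ with $y\in U_j''$. By \eqref{eq: charts}, either $f_i\le f_0-1$ or $f_i\le f_j-a/2$ at $y$.
\end{itemize}
By the last statement, the regularized maximum \cite[Chapter I, \S5.E]{Dem} of $f_0$ and the $f_i$, with a small parameter, is smooth on $Y$. Let $\psi$ be this function minus $2\gamma\log\rho$. The form $\beta_\psi$ dominates a convex combination of the forms $\beta_{f_i}$ for which $f_i$ is nearly maximal. So the first two statements and \eqref{eq: conv} give (1)--(3).
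\end{proof}

\subsection{Induction on the dimension}
\begin{proof}[Proof of Proposition \ref{prop: local}]
The set $\cK_\cC$ is stable under adding K\"ahler classes. Hence for each $t>0$ there is $\alpha'_t\in[\alpha+t\omega]$ with values in $\cC$. We argue by induction on $p=\dim Z$, starting from $Z=\emptyset$. Let $Z'$ be the union of the singular locus of $Z$ and its components of dimension less than $p$. We first construct $\psi\in C^\infty(X)$ such that
\begin{equation}\label{eq: tangential}
\alpha_\psi\in\cC\ \text{ near }Z',\qquad\alpha_\psi|_{T_xZ}\in\cC(T_xZ)\ \text{ for }x\in Z\setminus Z'.
\end{equation}
If $p\le r$, the second condition is empty, and the induction hypothesis for $Z'$ suffices.

Let $p>r$. For a $p$-dimensional component $V$ of $Z$, take a K\"ahler resolution $\pi:(Y,\kappa)\to V$ that is an isomorphism over $V\setminus Z'$, with $\pi^*\omega\le\kappa$. Put $I_V=\int_V\Phi_p(\alpha)>0$ and $A_0=\pi^*\alpha'_t+t\kappa$. The integrals of $(\hat P-\hat Q)(A_0)$ and $(\hat P+\partial_\kappa\hat P)(A_0)$ are polynomials in $(t,\varepsilon)$. So for small $t$ and $\varepsilon$, the first is at least $3I_V/4$, and the second is at most a fixed constant $C_0$.

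Fix such a $t$ with $2t\le I_V/(8C_0)$. Then fix $\varepsilon$ so that Lemma \ref{lem: hat} applies to $\alpha'_t$. Apply Proposition \ref{prop: mass} with $\zeta=1$ and $\sigma'=I_V/4$. For each density $s$, it gives $A$ and $m$ with $\int ms\,d\mu\ge I_V/(4C_0)$. Replacing them by $A-t(\pi^*\omega+\kappa)$ and $m-2t$ shows that $[\pi^*\alpha]$ is $\hat\cC$-big.

Let $D$ be given by Proposition \ref{prop: glue} for $D_0=\pi^{-1}(Z')$. Let $Z''$ be the union of $Z'$ and the sets $\pi(D)$ for all $V$. Then $\dim Z''<p$. By induction, some $\alpha_\varphi$ lies in $\cC$ on a neighborhood $U$ of $Z''$. Apply Proposition \ref{prop: glue} to $\pi^*\varphi$ and $\pi^{-1}(U)$ for each $V$. This gives a function on $Z$ that is smooth on $Z\setminus Z'$ and equals $\varphi$ near $Z'$. It extends to $\psi\in C^\infty(X)$ with $\psi=\varphi$ near $Z'$. Lemma \ref{lem: hat} (3) and Lemma \ref{lem: res} show that \eqref{eq: tangential} holds.

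Finally, use a partition of unity to glue the functions $\sum|g_l|^2$, where the $g_l$ are local generators of the ideal of $Z$. Call the result $\varrho$. At points of $Z$, the form $\delb\varrho$ is semipositive, and its kernel at a smooth point is $T_xZ$. By \eqref{eq: tangential} and Lemma \ref{lem: res} (3), the relatively open sets $\{x\in Z\mid\alpha_{\psi+\lambda\varrho}(x)\in\cC\}$ increase to $Z$ as $\lambda\to\infty$. By compactness, one of them is $Z$. Since $\cC$ is open, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cone}]
Take all $c_j=0$, so that $\cK_\cC=\cK_\Theta$. This set is open and convex, and it contains the K\"ahler cone. It lies in $\cP_\Theta$ by Lemma \ref{lem: res} (2). It is closed in $\cP_\Theta$ by Proposition \ref{prop: local} with $Z=X$. So it is a connected component.

Now let $H$ be a very ample class and let $[\alpha]\in\cP_\Theta$. For a subvariety $V$ of dimension $p>r$ and $0\le i\le p-r$, the class $V\cdot H^i$ is represented by a nonzero effective cycle. Moreover, $\Theta$ is positive on $r$-planes by Lemma \ref{lem: res} (2). Hence all coefficients of the polynomial $t\mapsto\int_V(\alpha+tH)^{p-r}\wedge\Theta$ are positive. The ray $[\alpha]+tH$, $t\ge0$, therefore stays in $\cP_\Theta$ and reaches the K\"ahler cone.
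\end{proof}

\section{Proof of Theorem \ref{thm: quot}}\label{sec: quot}
Put $\Upsilon=\{A\in\Gamma^r\mid\Phi_{n-1}(A)>0\}$. A form $A\in\Gamma^r$ lies in $\Upsilon$ exactly when $A|_H\in\cC(H)$ for every hyperplane $H$. By Lemma \ref{lem: res}, the open set $\Upsilon$ contains $\cC$, has convex fibers, and is stable under adding semipositive forms.

When $\int_X\Phi_n(\alpha)=0$, Proposition \ref{prop: mass} with $\zeta=1$ gives no uniform gain of positivity. The following lemma supplies the gain in two other ways. Closures are taken in the total space of the bundle.

\begin{lem}\label{lem: eq}
Suppose $k\ge2$ and $Q\not\equiv0$. There are constants $q,\Lambda,C>0$ such that the following hold on $X$.
\begin{enumerate}[font=\normalfont]
\item If $A\in\Gamma^r$ and $\zeta Q(A)<P(A)$ with $\zeta\in[1/2,1]$, then $P(A)\ge q$, $Q(A)\ge q$, and $A+\Lambda(1-\zeta)\omega\in\cC$.
\item $\overline\cC\subset\Upsilon$.
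\item $|A|\,\omega^n\le C\,A\wedge\omega^{k-1}\wedge\Theta$ for $A\in\Gamma^r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Iterating Proposition \ref{prop: gar} (2) gives $P_j\ge C^{-1}P^{(n-j)/k}$ on $\Gamma^r$. For an index $j$ with $c_j>0$, this and $Q<2P$ bound $P$ from below, and hence also $Q$.

Choose $\Lambda$ with $(Q/P)(\Lambda\omega/2)\le1/2$, and put $t=2(1-\zeta)\in[0,1]$. By Lemma \ref{lem: res} (1),
\[
\frac QP\Bigl(A+\frac{t\Lambda}2\omega\Bigr)\le\frac QP\Bigl((1-t)A+\frac{t\Lambda}2\omega\Bigr)\le(1-t)\frac QP(A)+\frac t2<1.
\]
The last step uses $(Q/P)(A)<1/\zeta$ and $1-t\le\zeta^2$.

(2) Let $A\in\overline\cC$. By (1), we have $A\in\Gamma^r$ and $Q(A)\le P(A)$. Fix a hyperplane $H=\ker\xi$. The linear function $B\mapsto-\partial_{B_\xi}\partial_B\log P(A)$ is nonnegative on $\Gamma^r$, because $P/\partial_BP$ is nondecreasing in the direction $B_\xi$. By \eqref{eq: affine}, its value at $B_\xi$ is $(\partial_{B_\xi}P/P)^2>0$. So it is positive on the open cone $\Gamma^r$, in particular at $\theta_{r+1}$.

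Thus $\partial_{B_\xi}(P_{r+1}/P)<0$ at $A$. The other factors of each $P_j/P$ are positive and nonincreasing, so $\partial_{B_\xi}(Q/P)<0$ at $A$. Letting $t\to\infty$ in $(Q/P)(A+tB_\xi)$ gives $(Q^H/P^H)(A|_H)<1$.

(3) For $A\in\overline{\Gamma^r}$, the roots of $t\mapsto P(A-t\omega)$ are nonnegative. Their sum is a positive multiple of $A\wedge\omega^{k-1}\wedge\Theta$. If it vanishes, then $\pm A\in\overline{\Gamma^r}$, and $A=0$ by Proposition \ref{prop: gar} (3). Compactness and homogeneity give the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quot}]
Condition \eqref{it: sub} implies \eqref{it: num} by Lemma \ref{lem: res} (2). Assume \eqref{it: num}. Since $[\alpha]\in\cK_\Theta$, we have $\int_V\alpha^{p-j}\wedge\Theta_j>0$ for $r\le j\le p=\dim V$. Hence $\int_V\Phi_p(\lambda\alpha)>0$ for all $\lambda>1$ and all $V$ with $p>r$, including $V=X$.

The set $\{\lambda>1\mid\lambda[\alpha]\in\cK_\cC\}$ is open and contains all large $\lambda$. It is closed in $(1,\infty)$ by Proposition \ref{prop: local}. Therefore $[\alpha]\in\overline{\cK_\cC}$. If $\int_X\Phi_n(\alpha)>0$, the same proposition gives $[\alpha]\in\cK_\cC$, which proves \eqref{it: sub} and the final assertion.

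Suppose now that $\int_X\Phi_n(\alpha)=0$, so that $Q\not\equiv0$. If $k=1$, then $\Phi_{n-1}=\Theta>0$ and there is nothing to prove. Let $k\ge2$. Proposition \ref{prop: local} applies to every proper analytic subset of $X$. By Proposition \ref{prop: glue} with $D_0=\emptyset$, it is therefore enough to show that $[\alpha]$ is $\Upsilon$-big.

We use Setup \ref{setup} with $Y=X$ and $\kappa=\omega$, scaled so that $\mu(X)=1$. By Lemma \ref{lem: eq} (3), there is $\Lambda_1$ such that
\begin{equation}\label{eq: cheb}
\mu\{|A|>\Lambda_1\}\le1/4
\end{equation}
for all $t\in(0,1]$ and all $A\in[\alpha+t\omega]$ with values in $\Gamma^r$. By Lemma \ref{lem: eq} (2), there is $\delta_1>0$ such that the compact set
\[
\cS_1=\{A-\delta_1\omega\mid A\in\overline\cC,\ |A|\le\Lambda_1\}
\]
lies in $\Upsilon$. Let $C_0>0$ be an upper bound for $\int(\hat P+\partial_\omega\hat P)(\alpha+t\omega)\,d\mu$ over $t,\varepsilon\in(0,1]$. Put
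\[
\iota=\frac{q}{64\Lambda C_0},\qquad\delta=\min\Bigl\{1,\frac{\delta_1\iota}4,\frac q{128C_0}\Bigr\},\qquad t=\frac\delta2.
\]
Choose $A_0\in[\alpha+t\omega]$ with values in $\cC$. Choose $\varepsilon$ so that Lemma \ref{lem: hat} applies to $A_0$, and so that $|\hat Q(A)-Q(A)|\le q/2$ whenever $|A|\le\Lambda_1$. Let $\cS_0$ be given by Proposition \ref{prop: mass} with $\sigma'=q/32$. By Lemma \ref{lem: hat} (3) and Lemma \ref{lem: eq} (1), the set
\[
\cS=\cS_1\cup A_0(X)\cup\{A'+\Lambda(1-\zeta)\omega\mid(\zeta,A')\in\cS_0\}
\]
is a compact subset of $\Upsilon$. Let $s$ be a density. We distinguish two cases.

\emph{Case 1: $\mu\{s\ge\iota\}\ge1/2$.} Take $A=A_0$. Let $m'=\delta_1$ where $|A_0|\le\Lambda_1$, and $m'=0$ elsewhere. Then $A-m'\omega\succeq\cS$, and \eqref{eq: cheb} gives $\int m's\,d\mu\ge\delta_1\iota/4\ge\delta$.

\emph{Case 2: $\mu\{s<\iota\}>1/2$.} Choose a smooth $\zeta:X\to[1/2,1]$ that equals $1$ on $\{s\ge\iota\}$ and equals $1/2$ on a set of measure at least $1/2$. Take $A$ and $m$ from Proposition \ref{prop: mass}. We have $\hat Q(A)>0$ everywhere. By Lemma \ref{lem: eq} (1), we have $\hat Q(A)\ge q/2$ where $|A|\le\Lambda_1$. So \eqref{eq: cheb} gives
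\[
\int(\hat P-\zeta\hat Q)(A)\,d\mu=\int(\hat P-\hat Q)(A_0)\,d\mu+\int(1-\zeta)\hat Q(A)\,d\mu\ge\frac q{16}.
\]
Put $m'=m-\Lambda(1-\zeta)$. Then $A-m'\omega\succeq\cS$, and
\[
\int m's\,d\mu\ge\frac q{64C_0}-\frac{\Lambda\iota}2=\frac q{128C_0}\ge\delta.
\]

In both cases $m'$ is bounded independently of $s$. The form $A-t\omega\in[\alpha]$ and the function $m'-t$ show that $[\alpha]$ is $\Upsilon$-big, with constant $\delta/2$.
\end{proof}

\appendix
\section{Relation to the mixed Hessian equation}\label{sec: app}
The conjecture of Li and Xiao asks for a solution of $\alpha_\varphi^k\wedge\Theta=dV$ when $[\alpha]\in\cK_\Theta$ and the total masses agree. Theorem \ref{thm: quot} solves the corresponding inequality under the optimal condition on the mass.

\begin{prop}\label{prop: approx}
Let $[\alpha]\in\cK_\Theta$, and let $dV$ be a smooth positive volume form with $\int_XdV<\int_X\alpha^k\wedge\Theta$. Then some strictly $\alpha$-$\Theta$-subharmonic function satisfies $\alpha_\varphi^k\wedge\Theta>dV$.
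\end{prop}
\begin{proof}
Take $\theta_j=\omega$ for $r<j<n$. The closed form $\Theta_{n-1}$ is positive by Lemma \ref{lem: res} (2). So $w\mapsto\Theta_{n-1}\wedge\delb w$ is elliptic and self-adjoint, and its kernel consists of the constants. Hence there are $\theta_n=\omega+\delb w$ and $c_n>0$ with $k!\,c_n\Theta_n=dV$. The resulting sequence is sequentially positive. Apply Theorem \ref{thm: quot} with all other $c_j$ equal to zero.
\end{proof}

The next inequality is proved in \cite{Li} under the solvability conjecture. The usual argument works with Proposition \ref{prop: approx} in place of the conjecture.

\begin{prop}
Let $0<i<k$, and let $[\alpha],[\beta_1],\dots,[\beta_i],[\gamma_1],\dots,[\gamma_{k-i}]\in\cK_\Theta$. Put $\beta=\beta_1\wedge\dots\wedge\beta_i$ and $\gamma=\gamma_1\wedge\dots\wedge\gamma_{k-i}$. Then
\[
\int_X\alpha^k\wedge\Theta\int_X\beta\wedge\gamma\wedge\Theta\le\binom ki\int_X\alpha^{k-i}\wedge\beta\wedge\Theta\int_X\alpha^i\wedge\gamma\wedge\Theta.
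\]
\end{prop}
\begin{proof}
For forms in $\Gamma^r$, the four integrands are positive, and they satisfy the same inequality pointwise \cite[Section 1]{Li}. Choose representatives with values in $\Gamma^r$. Let $0<\lambda<\int\alpha^k\wedge\Theta\big/\int\beta\wedge\gamma\wedge\Theta$. By Proposition \ref{prop: approx}, we may assume $\alpha^k\wedge\Theta>\lambda\,\beta\wedge\gamma\wedge\Theta$. The pointwise inequality and the Cauchy--Schwarz inequality then bound the right-hand side from below by $\lambda(\int\beta\wedge\gamma\wedge\Theta)^2$. Let $\lambda$ increase to its upper limit.
\end{proof}

\end{document}
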